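# Real Miyaoka–Yau surfaces above the Ragsdale bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a real surface with $c_1^2=3c_2$ can violate the inequality $h_1(X(\mathbb R))\le h^{1,1}(X)$. This happens for every even value of $\chi(\mathcal O_X)$, and one example has $h_1=2h^{1,1}$. The surfaces are cyclic coverings of the Cartwright–Steger surface. We also prove that no Deligne–Mostow covering of the standard real quintic del Pezzo surface is maximal.

**Résumé.** Nous construisons des quotients réels de la boule tels que $h_1>h^{1,1}$. Nous montrons aussi qu'aucun revêtement de Deligne–Mostow de la surface de del Pezzo réelle standard de degré 5 n'est maximal.

## 1. Introduction

By a surface we mean a smooth connected complex projective surface. It is *real* if it carries an anti-holomorphic involution $\sigma$, whose fixed locus is denoted by $X(\mathbb R)$. We write $h_i$ for the Betti numbers with coefficients in $\mathbb Z/2$, $h_*$ for their sum, and $e$ for the topological Euler characteristic. A real surface is *maximal* if $h_*(X(\mathbb R))=h_*(X)$. A *Miyaoka–Yau surface* is a minimal surface of general type with $c_1^2=3c_2$, or equivalently a smooth compact quotient of the ball in $\mathbb C^2$.

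The Ragsdale bound, or Ragsdale–Viro inequality, reads
$$h_1(X(\mathbb R))\le h^{1,1}(X).\tag{1.1}$$
Itenberg [It] showed that it fails for certain double planes, and Brugallé [Br] found the largest asymptotic failure among them. These surfaces are far from the line $c_1^2=3c_2$.

Kharlamov and Kulikov [KhK] proposed Miyaoka–Yau surfaces as a source of examples close to or above the bound. They considered it plausible that (1.1) fails for some regular maximal Miyaoka–Yau surface. I know of no earlier Miyaoka–Yau surface of any kind that violates (1.1). Let $V_3$ be the connected sum of three real projective planes. Our main result is the following.

**(1.2) Theorem.** *For every $n\ge1$ there is a real Miyaoka–Yau surface $X_n$ with $\chi(\mathcal O_{X_n})=n$, $q(X_n)=1$ and*
$$h^{1,1}(X_n)=n+2,\qquad e(X_n(\mathbb R))=2-h^{1,1}(X_n),\qquad h_1(X_n(\mathbb R))\ge n+2\gcd(n,4).$$
*In particular, (1.1) fails whenever $n$ is even. The real part of $X_4$ consists of four copies of $V_3$, so that*
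$$h_1(X_4(\mathbb R))=12=2h^{1,1}(X_4).$$

The classical Miyaoka–Yau surfaces branched over the complete quadrilateral behave differently. Their precise definition is given in (5.1).

**(1.3) Theorem.** *Let $X$ be a Deligne–Mostow covering of the quintic del Pezzo surface, with a real structure lifting the standard one. Then $X$ is not maximal. If all ramification indices are odd, then $X$ satisfies (1.1). Equality in (1.1) holds for a regular surface of this kind.*

*Remarks.* These results fall short of the full expectation of [KhK]. The surfaces $X_n$ have irregularity one. I do not decide whether a regular Miyaoka–Yau surface can violate (1.1), nor whether a maximal Miyaoka–Yau surface exists.

The excess in Theorem 1.2 is not explained by the irregularity. A product of two maximal curves of positive genus violates (1.1), but satisfies the natural weaker bound $h_1\le h^{1,0}+h^{1,1}+h^{1,2}$. When $4$ divides $n$, the surface $X_n$ exceeds this weaker bound by at least $4$.

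The proof of Theorem 1.2 rests on a parity property of the Cartwright–Steger surface: every loop in its real part winds an even number of times around the real part of the Albanese curve (Proposition 3.3). The real part therefore splits completely in a cyclic covering of degree four.

Section 2 collects the general facts that we need. Section 3 treats the Cartwright–Steger surface, using results of [CS], [CKY], [BY] and [St]. The surfaces $X_n$ are constructed in Section 4. Section 5, which is independent of Sections 3 and 4, contains the proof of Theorem 1.3.

## 2. Preliminaries: real Miyaoka–Yau surfaces

Every real surface satisfies the Smith–Thom and Comessatti inequalities, see [DKh]:
$$h_*(X(\mathbb R))\le h_*(X)=c_2(X)+4h_1(X),\tag{2.1}$$
$$e(X(\mathbb R))\ge 2-h^{1,1}(X).\tag{2.2}$$
Moreover $e(X(\mathbb R))\equiv c_2(X) \pmod 2$. If $X(\mathbb R)$ has $s$ connected components, then
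$$h_1(X(\mathbb R))=2s-e(X(\mathbb R)).\tag{2.3}$$

The next statement is well known; compare [KhK].

**(2.4) Proposition.** *Let $X$ be a real Miyaoka–Yau surface. Then $h^{1,1}(X)=\chi(\mathcal O_X)+2q(X)$, and every component $S$ of $X(\mathbb R)$ satisfies $e(S)\le-1$.*

*Proof.* Noether's formula gives $c_2=3\chi(\mathcal O_X)$. The first assertion follows from $c_2=2-4q+2p_g+h^{1,1}$ and $\chi(\mathcal O_X)=1-q+p_g$.

The involution $\sigma$ lifts to an anti-holomorphic automorphism of the ball, so it preserves the complex hyperbolic metric. Hence $S$ is totally geodesic and negatively curved, and the Gauss–Bonnet formula applies. ∎

**(2.5) Lemma.** *Let $Z$ be a real surface with non-empty connected real part. Put $\Lambda=H_1(Z,\mathbb Z)$, and let $P\subset\Lambda$ be the image of $H_1(Z(\mathbb R),\mathbb Z)$. Let $L\subset\Lambda$ be a subgroup of finite index containing $(1-\sigma_*)\Lambda$, and let $p:X\to Z$ be the étale covering with group $\Lambda/L$. Then $X$ has a real structure such that*
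$$X(\mathbb R)=p^{-1}(Z(\mathbb R)).$$
*This real part has $[\Lambda:L+P]$ components.*

*Proof.* By hypothesis $\sigma_*$ preserves $L$ and acts trivially on $\Lambda/L$. Choose $z_0\in Z(\mathbb R)$ and $x_0\in p^{-1}(z_0)$. There is a unique lift $\tilde\sigma$ of $\sigma$ fixing $x_0$. It is anti-holomorphic. Its square is a deck transformation with a fixed point, hence the identity.

Since $\sigma_*$ is trivial on $\Lambda/L$, the map $\tilde\sigma$ commutes with the deck transformations. It therefore fixes the whole fibre $p^{-1}(z_0)$. Its fixed locus is open and closed in $p^{-1}(Z(\mathbb R))$, and every component of $p^{-1}(Z(\mathbb R))$ meets that fibre. This proves the equality. The components correspond to the orbits of $P$ on $\Lambda/L$. ∎

## 3. The real Cartwright–Steger surface

Let $Z$ be the Cartwright–Steger surface and $\alpha:Z\to E$ its Albanese map. We use the following published results.

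**(3.1) Theorem.**

1. *(Cartwright–Steger [CS]; see also [CKY].) The surface $Z$ is a Miyaoka–Yau surface with $K_Z^2=9$, $c_2(Z)=3$ and $H_1(Z,\mathbb Z)\cong\mathbb Z^2$.*
2. *(Cartwright–Koziarz–Yeung [CKY].) One has $E\cong\mathbb C/\mathbb Z[\omega]$, where $\omega=e^{2\pi i/3}$. There are curves $E_1,E_2$ on $Z$ such that*
$$E_1^2=E_2^2=5,\qquad E_1\cdot E_2=13,\qquad K_Z\cdot E_1=K_Z\cdot E_2=9,$$
*and a fibre of $\alpha$ is numerically equivalent to $-E_1+5E_2$.*
3. *(Borisov–Yeung [BY].) The surface $Z$ can be defined over $\mathbb Q$.*
4. *(Stover [St].) Every connected finite abelian étale covering of $Z$ has irregularity one.*

By (3), we may fix a real structure $\sigma$ on $Z$. The quotient $Z/\sigma$ and the real Albanese map have recently been studied by Stipsicz and Szabó [SSz] and by Akhmedov and Yeung [AY]. I claim no novelty for the next lemma, and include its short proof for completeness.

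**(3.2) Lemma.** *The real part $Z(\mathbb R)$ is homeomorphic to $V_3$. The group $\Lambda=H_1(Z,\mathbb Z)$ has a basis $a_1,a_2$ whose elements are exchanged by $\sigma_*$.*

*Proof.* The number $e(Z(\mathbb R))$ is odd, so $Z(\mathbb R)\ne\emptyset$. Proposition 2.4 gives $h^{1,1}(Z)=3$, and (2.2) gives $e(Z(\mathbb R))\ge-1$. Every component has $e\le-1$. Hence there is exactly one component, and it has $e=-1$.

Take a real point as the base point of $\alpha$. Then $\alpha$ is real for a real structure on $E$ fixing the origin, and $\alpha_*$ identifies $\Lambda$ with $\mathbb Z[\omega]$. This real structure is $z\mapsto\varepsilon\bar z$ for some unit $\varepsilon$. A reflection does not preserve all three lines spanned by the units. So there is a unit $a_1$ such that $a_2=\varepsilon\bar a_1$ differs from $\pm a_1$. Two such units form a basis of $\mathbb Z[\omega]$. ∎

In this basis the real structure of $E$ exchanges the two factors of $(\mathbb R/\mathbb Z)^2$. Thus $E(\mathbb R)$ is a single circle, of class $a_1+a_2$.

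**(3.3) Proposition.** *The image $P$ of $H_1(Z(\mathbb R),\mathbb Z)$ in $\Lambda$ is contained in $2\mathbb Z(a_1+a_2)$.*

*Proof.* Let $F=\alpha^*(0)$, a real divisor. We first show that $\mathcal O_Z(F)$ is a square over $\mathbb C$. The divisor $E_1+E_2-2K_Z$ is orthogonal to $K_Z$ and has square $36-72+36=0$. By the Hodge index theorem it is numerically trivial. Consequently
$$F\equiv-E_1+5E_2\equiv2(3E_2-K_Z).$$
Since $H_1(Z,\mathbb Z)$ is torsion-free, so is $H^2(Z,\mathbb Z)$, and this relation holds in $H^2(Z,\mathbb Z)$. The group $\operatorname{Pic}^0(Z)$ is divisible, so there is a class $M\in\operatorname{Pic}(Z)$ with $2M=[F]$.

Next we make $M$ real. Denote the Galois action on $\operatorname{Pic}(Z)$ by a bar. The class $\eta=\bar M-M$ is an invariant element of
$$\operatorname{Pic}(Z)[2]=\operatorname{Hom}(\Lambda,\mathbb Z/2).$$
By Lemma 3.2, conjugation exchanges the two elements of a basis of this group. Every invariant element is therefore of the form $\theta+\bar\theta$. Writing $\eta$ in this way and replacing $M$ by $M+\theta$, we obtain $\bar M=M$.

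As $Z(\mathbb R)\ne\emptyset$, the Picard group of $Z$ over $\mathbb R$ is the invariant subgroup of $\operatorname{Pic}(Z)$. Thus $\mathcal O_Z(F)$ is the square of a line bundle defined over $\mathbb R$. The real line bundle which it induces on $Z(\mathbb R)$ is then topologically trivial.

This bundle is the pull-back under $\alpha$ of the real line bundle induced by $\mathcal O_E(0)$ on the circle $E(\mathbb R)$. The latter has a section with a single simple zero, so it is the Möbius bundle. Hence $\alpha$ sends every loop of $Z(\mathbb R)$ to a loop of even degree in $E(\mathbb R)$. Since $E(\mathbb R)$ has class $a_1+a_2$, the proposition follows. ∎

## 4. Construction of surfaces above the bound

*Proof of Theorem 1.2.* Define $\lambda:\Lambda\to\mathbb Z$ by $\lambda(a_1)=\lambda(a_2)=1$, and put $L_n=\lambda^{-1}(n\mathbb Z)$. This subgroup has index $n$ and contains $(1-\sigma_*)\Lambda=\mathbb Z(a_1-a_2)$. Let $X_n\to Z$ be the corresponding cyclic covering, with the real structure of Lemma 2.5.

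As an étale covering of $Z$ of degree $n$, the surface $X_n$ is a Miyaoka–Yau surface with $\chi(\mathcal O_{X_n})=n$. Theorem 3.1(4) gives $q(X_n)=1$, and Proposition 2.4 gives $h^{1,1}(X_n)=n+2$.

The real part $X_n(\mathbb R)$ is an $n$-sheeted covering of $Z(\mathbb R)=V_3$. Therefore
$$e(X_n(\mathbb R))=-n=2-h^{1,1}(X_n).$$
Its number of components is
$$s=[\Lambda:L_n+P]=[\mathbb Z:n\mathbb Z+\lambda(P)].$$
Proposition 3.3 gives $\lambda(P)\subset4\mathbb Z$, so $s\ge\gcd(n,4)$. By (2.3),
$$h_1(X_n(\mathbb R))=n+2s\ge n+2\gcd(n,4).$$
For $n=4$, the four-sheeted covering $X_4(\mathbb R)\to V_3$ has four components. It is therefore trivial. ∎

**(4.1) Remark.** All the surfaces $X_n$ attain equality in (2.2). The surface $X_4$ is not maximal. Indeed, its signature is $4$ and $e(X_4(\mathbb R))=-4$, whereas Rokhlin's congruence (see [DKh]) requires these numbers to agree modulo $16$ on a maximal surface.

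## 5. Real coverings of the quintic del Pezzo surface

Let $Y=\overline M_{0,5}$ be the plane blown up at four real points in general position, with its standard real structure. We recall its classical geometry.

The boundary $D$ consists of ten real lines $D_{ij}$, indexed by the pairs in $\{1,\dots,5\}$. Two distinct lines meet exactly when their pairs are disjoint. This gives fifteen nodes, three on each line. Moreover $e(Y\setminus D)=2$.

The lines divide $Y(\mathbb R)$ into twelve pentagons. These correspond to the circular orderings of $\{1,\dots,5\}$ up to reversal. The sides of a pentagon lie on the five lines $D_{ij}$ for which $i$ and $j$ are neighbours. Crossing the side on $D_{ij}$ exchanges $i$ and $j$.

Forgetting the point $m$ defines a real conic bundle $\varphi_m:Y\to\mathbb P^1$. Its three singular fibres are the divisors $D_{ij}+D_{kl}$ with $\{i,j,k,l,m\}=\{1,\dots,5\}$.

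**(5.1) Definition.** Let $\mu_1,\dots,\mu_5\in(0,1)$ have sum $2$, and assume that all the numbers $n_{ij}=(1-\mu_i-\mu_j)^{-1}$ are positive integers. A *Deligne–Mostow covering* is a surface $X$ with a finite morphism $\pi:X\to Y$ that is étale over $Y\setminus D$ and has the following local forms:

- $(u,v)\mapsto(u^{n_{ij}},v)$ at each point over a smooth point of $D$ on $D_{ij}$;
- $(u,v)\mapsto(u^{n_{ij}},v^{n_{kl}})$ at each point over $D_{ij}\cap D_{kl}$.

Such a surface is a Miyaoka–Yau surface, see [DM] and [BHH]. The covering need not be Galois. For $\mu_i=2/5$, the class contains Hirzebruch's surface attached to the complete quadrilateral [Hi] and all its finite étale coverings.

From now on, $X$ is such a covering, with a real structure for which $\pi$ is real. Let $\Sigma\subset X$ be the set of points lying over the nodes.

**(5.2) Lemma.** *One has $\#\Sigma=c_2(X)$. Every component $S$ of $X(\mathbb R)$ is tiled by pentagons, each mapping homeomorphically onto a pentagon of $Y(\mathbb R)$. Its vertices are the points of $\Sigma\cap S$. If $S$ has $v$ vertices and $f$ faces, then*
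$$5f=4v,\qquad e(S)=-v/5.$$
*The two faces along an edge over $D_{ij}$ are distinct. They have the same image if $n_{ij}$ is even, and map to opposite sides of $D_{ij}$ if $n_{ij}$ is odd.*

*Proof.* We have $\sum_{i<j}1/n_{ij}=10-4\sum\mu_i=2$. Let $N=\deg\pi$. Each line with its nodes removed has $e=-1$, so
$$c_2(X)=2N-N\sum_{i<j}\frac1{n_{ij}}+\#\Sigma=\#\Sigma.$$

At a real point of $\pi^{-1}(D)$, each local branch is real, because distinct branches lie over distinct real lines. The local forms in (5.1) therefore hold, up to signs, in real coordinates. Open pentagons are simply connected, so the real sheets above them give the tiling.

The local forms also give the assertion on edges, and show that every vertex has four edges and four corners. Thus there are $2v$ edges and $5f=4v$. It follows that $e(S)=v-2v+4v/5$. ∎

*Proof of Theorem 1.3.* By Lemma 5.2, a component $S$ with $v$ vertices has $v\ge5$ and
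$$h_*(S)=4+v/5\le v.$$
Equality holds only if $S$ has four faces. Summing over the components gives $h_*(X(\mathbb R))\le c_2(X)$.

Suppose that $X$ is maximal. Comparison with (2.1) shows that

(a) $h_1(X)=0$;

(b) every point of $\Sigma$ is real;

(c) every component of $X(\mathbb R)$ has exactly four faces.

Call a pair $ij$ *odd* if $n_{ij}$ is odd. We claim that some index belongs to all the odd pairs.

First, two odd pairs $ij$ and $kl$ cannot be disjoint. Otherwise, by (b), some component $S$ has a vertex over $D_{ij}\cap D_{kl}$. The four faces at this vertex map to four different pentagons. By (c) they are all the faces of $S$, so no two faces of $S$ have the same image. Every edge of $S$ then lies over an odd pair. It follows that $\pi(S)$ contains all twelve pentagons, which contradicts (c).

Hence the odd pairs either have a common index or form a triangle, say $12,13,23$. In the second case take a component $S$ with a vertex over $D_{12}\cap D_{45}$. At this node, $4$ and $5$ are neighbours, so $1,2,3$ occupy three consecutive places in the circular ordering. By crossing odd edges we can permute $1,2,3$ arbitrarily in these places. Thus $\pi(S)$ contains six different pentagons, again contradicting (c). This proves the claim.

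Let $m$ be an index belonging to all the odd pairs. Then $n_{ij}$ is even for each of the six components of the singular fibres of $\varphi_m$. Let $T\subset\mathbb P^1(\mathbb R)$ be the set of its three singular values. Consider the Stein factorization of $\varphi_m\circ\pi$,
$$X\xrightarrow{\ g\ }B\xrightarrow{\ \beta\ }\mathbb P^1.$$
It is defined over $\mathbb R$, and $\beta$ is unramified outside $\beta^{-1}(T)$. By (a), $B$ has genus zero. By (b), $B(\mathbb R)$ is a circle and
$$T\subset\beta(B(\mathbb R)).\tag{5.3}$$

Let $b\in\beta^{-1}(T)$, and let $r_b$ be the ramification index of $\beta$ at $b$. The components of $g^*b$ have multiplicities $n_{ij}/r_b$ or $n_{kl}/r_b$, where $D_{ij}+D_{kl}$ is the fibre over $\beta(b)$. If $r_b$ is odd, all these multiplicities are even.

Suppose that this happens at two points $b\ne b'$. Then $g^*b-g^*b'=2\Delta$ for some divisor $\Delta$, and $2\Delta$ is principal. The divisor $\Delta$ itself is not principal: a rational function with divisor $\Delta$ would be constant on the general fibre of $g$, so it would come from $B$, and $\Delta$ is not a pull-back. We obtain an element of order two in $\operatorname{Pic}(X)$, which contradicts (a). So $r_b$ is odd for at most one $b\in\beta^{-1}(T)$.

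The real points of $\beta^{-1}(T)$ cut the circle $B(\mathbb R)$ into arcs. Label each arc by its image, which is one of the three arcs of $\mathbb P^1(\mathbb R)\setminus T$. The label changes at $b$ exactly when $r_b$ is odd. A cyclic sequence with at most one change is constant. Hence $\beta(B(\mathbb R))$ is the closure of a single arc, and misses a point of $T$. This contradicts (5.3), so $X$ is not maximal.

Now assume that all the $n_{ij}$ are odd. Every component $S$ then maps onto $Y(\mathbb R)$. It has at least twelve faces, hence $v\ge15$ vertices, and
$$h_1(S)=2+v/5\le v/3.$$
Summing over the components and applying Proposition 2.4, we obtain
$$h_1(X(\mathbb R))\le c_2(X)/3=\chi(\mathcal O_X)\le h^{1,1}(X).\tag{5.4}$$

Finally, for $\mu_i=2/5$ there is a Deligne–Mostow covering with group $(\mathbb Z/5)^2$ and with $K^2=45$, $p_g=4$, $q=0$; see [Is] and [BC]. It has $h^{1,1}=5$. Its function field is obtained from that of $Y$ by adjoining fifth roots of two rational functions with divisors supported on $D$. These functions can be chosen real, so the covering is defined over $\mathbb R$ and has real points. Any component of its real part has $h_1\ge5$, since it has at least fifteen vertices. Together with (5.4), this gives $h_1(X(\mathbb R))=h^{1,1}(X)=5$. ∎
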